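\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title[$C^0$-rigidity of spectral invariants]{A short proof of $C^0$-rigidity for spectral invariants on monotone symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $(M^{2n},\omega)$ be a closed symplectic manifold with $[\omega]=\lambda c_1$ on $\pi_2(M)$. Seyfaddini proved that Hamiltonians $H,G$ which vanish on a fixed non-empty open set, and have $C^0$-close time-1 maps, satisfy
$$|c(a,G)-c(a,H)|\leq C\,d_{C^0}(\phi^1_G,\phi^1_H)+n\max(0,\lambda).$$
We simplify his proof by replacing the $\epsilon$-shift theorem with one pointwise comparison. Beyond the definition of spectral invariants, the argument uses their monotonicity once and the triangle inequality once. We also show that the term $n\lambda$ is optimal for every $n\geq 2$.
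\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $(M^{2n},\omega)$ be a closed, connected symplectic manifold. We write $\phi^t_H$ for the flow of a Hamiltonian $H\in C^\infty([0,1]\times M)$, whose vector field is given by $\iota_{X_H}\omega=-dH_t$. (The choice of sign has no effect on our arguments.) Fix a Riemannian distance $d$ on $M$ and, as in \cite{Se12}, put
$$d_{C^0}(\phi,\psi)=\max_{x\in M}d(x,\phi^{-1}\psi(x)).$$
A diffeomorphism and its inverse have the same maximal displacement, so this expression is symmetric in $\phi$ and $\psi$.

Floer theory assigns to $H$ and to a non-zero class $a\in QH^*(M)$ a real number $c(a,H)$, called a spectral invariant. These numbers originate in the work of Viterbo \cite{Vi92}, and the Floer-theoretic version is due to Schwarz \cite{Sc00} and Oh \cite{Oh05}. For Hamiltonians vanishing on a fixed open set, Seyfaddini showed that they are controlled by the $C^0$-distance between flows \cite{Se11} and, on monotone manifolds, by the $C^0$-distance between time-1 maps \cite{Se12}. The purpose of this note is to give a simpler proof of the second result.

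The statements are in Sections \ref{rigidity} and \ref{descent}. Section \ref{review} collects the facts from Floer theory needed for the main theorem, which is proved in Section \ref{main proof}. Section \ref{example} contains an example that is independent of this proof.

\subsection{$C^0$-rigidity of spectral invariants}\label{rigidity}

We call $M$ monotone if $[\omega]|_{\pi_2(M)}=\lambda c_1|_{\pi_2(M)}$ for some $\lambda\in\mathbb R$, which may be positive, negative or zero.

\begin{thm}[Seyfaddini {\cite[Theorem 1]{Se12}}]\label{main}
Let $M$ be monotone and let $U\subset M$ be open and non-empty. There are constants $C,\delta>0$ with the following property. If $H$ and $G$ vanish on $[0,1]\times U$ and $d_{C^0}(\phi^1_G,\phi^1_H)\leq\delta$, then for every $a\in QH^*(M)\setminus\{0\}$,
$$|c(a,G)-c(a,H)|\leq C\,d_{C^0}(\phi^1_G,\phi^1_H)+n\max(0,\lambda).$$
\end{thm}

The simplest earlier proof known to us is the original one. Buhovsky, Humili\`ere and Seyfaddini \cite{BHS21} and Kawamoto \cite{Ka22} later built on it to study the spectral norm of diffeomorphisms with arbitrary support.

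We keep two of Seyfaddini's ideas. The first is to compose with the flow of a Morse function $f$ whose critical points lie in $U$. It comes from \cite{Se11} and descends from the displacement argument of Ostrover \cite{Os03}. The second, from \cite{Se12}, is to bound the actions of the resulting orbits by means of their index. Our proof is thus a simplification of his method rather than an independent one. It differs in two ways.

\medskip
\noindent\emph{One inequality replaces the dynamical part.} In \cite{Se12}, the fixed points of the composition are found from two separate properties of the Morse flow: it has no short periodic orbits (it is \emph{slow}), and it moves $M\setminus U$ by a uniform amount (it is an \emph{$\epsilon$-shift}). The two are combined in an intermediate theorem, by following points into and out of the support of the Hamiltonian. We instead measure the displacement of each point $x$ in units of $|X_f(x)|$. In these units the Morse flow dominates the given map on all of $M$, so that, as in Rouch\'e's theorem, the two cannot cancel where $X_f\neq0$. Neither slowness nor $\epsilon$-shifts are needed, and the only estimate on the flow is proved in one line.

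\medskip
\noindent\emph{Only an upper bound is needed.} The intermediate theorem of \cite{Se12} bounds $c(1,\cdot)$ from both sides. The full argument there uses spectrality, the normalization $c(1,0)=0$, and three applications of the triangle inequality. We take $f\geq0$, so that inserting its flow can only increase spectral invariants. One application of the triangle inequality then suffices, and the definition of $c$ takes the place of spectrality.

\subsection{Descent of spectral invariants}\label{descent}

The descent problem asks to what extent $c(a,H)$ is determined by $\phi^1_H$; see \cite{Sc00,Mc10b}. When $\phi^1_H=\phi^1_G$, Theorem \ref{main} gives $c(a,H)=c(a,G)$ if $\lambda\leq0$, and equality up to $n\lambda$ if $\lambda>0$. Remark 1.1 of \cite{Se12} leaves open whether the term $n\lambda$ is necessary. The following example shows that it cannot be lowered in general.

\begin{thm}\label{sharp}
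Let $n\geq2$ and let $Q\subset\mathbb CP^{n+1}$ be the smooth quadric, with the Fubini--Study form for which lines have area $1$, so that $\lambda=1/n$. There is a Hamiltonian $H$ on $Q$, vanishing on a non-empty open set for all times, such that
$$\phi^1_H=Id\qquad\text{and}\qquad c(1,H)-c(1,0)=n\lambda.$$
\end{thm}

\section{Review of spectral invariants}\label{review}

Everything in this section is standard; see \cite{MS04,Oh05,Sc00}. Actions and indices are normalized as in \cite{Se12}.

Hamiltonians form a group under the operations
$$H\#G(t,x)=H(t,x)+G(t,(\phi^t_H)^{-1}(x)),\qquad \bar H(t,x)=-H(t,\phi^t_H(x)),$$
which correspond to composition and inversion of flows.

A contractible 1-periodic orbit $z$ of $H$, together with a capping disc $u$, has the action
$$\mathcal A_H([z,u])=\int_0^1H(t,z(t))\,dt-\int_u\omega.$$
If the orbit is non-degenerate it also has a Conley--Zehnder index $\mu_{cz}([z,u])$, determined by $u$ and the linearized flow along $z$. Let $[p,A]$ denote the constant loop at $p$, capped by a sphere in the class $A$. If $f$ is a Morse function and $s>0$ is small enough, then every critical point $p$ of $f$ is a non-degenerate orbit of $sf$, and
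\begin{equation}\label{constant orbits}
\mathcal A_{sf}([p,A])=sf(p)-\omega(A),\qquad \mu_{cz}([p,A])=i(p)-2c_1(A),
\end{equation}
where $i(p)\in\{0,\dots,2n\}$ is the Morse index. The second formula is the normalization of $\mu_{cz}$. How small $s$ must be depends only on the Hessians of $f$ at its critical points.

For non-degenerate $H$, the capped orbits generate the Floer complex, which is graded by $\mu_{cz}$, and there is an isomorphism $\Phi:QH^k(M)\to HF_{2n-k}(H)$; see \cite{PSS}. The level of a chain is the largest action of a generator occurring in it, and $c(a,H)$ is the infimum of the levels of the cycles representing $\Phi(a)$. Since $\Phi(1)$ has degree $2n$, this definition gives
\begin{equation}\label{upper bound}
c(1,H)\leq\sup\{\mathcal A_H([z,u]):\mu_{cz}([z,u])=2n\}.
\end{equation}
The function $c(a,\cdot)$ is continuous for the uniform norm, and it is extended to degenerate Hamiltonians by continuity.

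\begin{prop}[\cite{Oh05,Sc00}]\label{properties}
For all Hamiltonians $G,F$ and all $a\neq0$:
\begin{enumerate}
\item (Monotonicity) If $G\leq F$, then $c(a,G)\leq c(a,F)$.
\item (Triangle inequality) $c(a,G\#F)\leq c(a,G)+c(1,F)$.
\end{enumerate}
\end{prop}

\section{Proof of Theorem \ref{main}}\label{main proof}

Embed $M$ in a Euclidean space, and scale the embedding so that $|x-y|\leq d(x,y)$ for all $x,y\in M$. Tangent vectors are regarded as vectors of this space.

\begin{proof}[Proof of Theorem \ref{main}]
Choose a Morse function $f\geq0$ with $|X_f|\geq2$ on $M\setminus U$. To obtain one, take any non-negative Morse function, move its finitely many critical points into $U$ by a diffeomorphism, and multiply by a large constant. By compactness there is $\delta>0$ such that, for $0<s\leq2\delta$, the statement (\ref{constant orbits}) applies and $|d\phi^s_f(v)-v|\leq\frac12|v|$ for all $v\in TM$. For these $s$ and every $x\in M$,
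\begin{equation}\label{flow}
|\phi^s_f(x)-x|=\Big|\int_0^s d\phi^t_f\big(X_f(x)\big)\,dt\Big|\geq\frac s2\,|X_f(x)|.
\end{equation}

Suppose that $\epsilon:=d_{C^0}(\phi^1_G,\phi^1_H)\leq\delta$. Fix $s\in(\epsilon,2\delta]$ and set
$$F=\bar G\#H\#(sf),\qquad\psi=(\phi^1_H)^{-1}\phi^1_G,$$
so that $\phi^1_F=\psi^{-1}\phi^s_f$. If $x$ is a fixed point of $\phi^1_F$, then
\begin{equation}\label{comparison}
\frac s2\,|X_f(x)|\;\leq\;|\phi^s_f(x)-x|\;=\;|\psi(x)-x|\;\leq\;\frac\epsilon2\,|X_f(x)|.
\end{equation}
The last inequality holds because $\psi$ is the identity on $U$ and moves no point by more than $\epsilon$. As $s>\epsilon$, it follows that $X_f(x)=0$.

Thus every fixed point of $\phi^1_F$ is a critical point of $f$. These points lie in $U$, where $G$ and $H$ vanish and hence $F=sf$. So $F$ is non-degenerate, and its capped orbits are the $[p,A]$, with actions and indices given by (\ref{constant orbits}). If $[p,A]$ has index $2n$, then $-c_1(A)=n-\frac12i(p)$ lies in $[0,n]$, and therefore $-\omega(A)=-\lambda c_1(A)\leq n\max(0,\lambda)$. By (\ref{upper bound}),
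$$c(1,F)\leq s\max f+n\max(0,\lambda).$$

Since $f\geq0$, we have $H\leq H\#(sf)=G\#F$. Proposition \ref{properties} now gives
$$c(a,H)\leq c(a,G\#F)\leq c(a,G)+s\max f+n\max(0,\lambda).$$
Let $s$ decrease to $\epsilon$, and then exchange the roles of $G$ and $H$. This proves the theorem with $C=\max f$.
\end{proof}

\begin{rem}
Estimates like (\ref{flow}) are classical as a way of excluding short periodic orbits; compare \cite{Yo69}. What shortens the proof is keeping the weight $|X_f(x)|$ on both sides of (\ref{comparison}).
\end{rem}

\section{Proof of Theorem \ref{sharp}}\label{example}

We start from a circle action and deform it until it is trivial near one of its fixed points. The cut-off procedure is standard, and loops supported away from an open set appear in \cite[Remark 3.10]{Mc10a}. The choice of action is suggested by the computation of Seidel elements in \cite{MT06}. In this section only, we use two further facts.
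\begin{enumerate}
\item[(a)] If $\omega(\pi_2(M))$ is discrete, then for every $H$ the number $c(1,H)$ is the action of a capped 1-periodic orbit of $H$ \cite{Oh05}.
\item[(b)] If $H$ is autonomous and has no non-constant contractible orbit of period at most $1$, then $c(1,H)=\max H$ \cite[Proposition 4.1]{Us10}. In particular, $c(1,0)=0$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $Q=\{z_0z_1+z_2^2+\dots+z_{n+1}^2=0\}$. It is simply connected, and $c_1=n[\omega]$ by adjunction. The function $L=(|z_0|^2-|z_1|^2)/|z|^2$ has maximum $1$ on $Q$ and generates the circle action
$$\phi^t_L[z]=[e^{2\pi it}z_0:e^{-2\pi it}z_1:z_2:\dots:z_{n+1}].$$
The two points of $Q$ with $z_2=\dots=z_{n+1}=0$ are fixed, so every non-constant orbit has minimal period $1$. By (b), $c(1,sL)=s$ for $0<s<1$. Hence $c(1,L)=1=n\lambda$ by continuity.

The point $p=[0:0:1:i:0:\dots:0]$ is fixed, and $L(p)=0$. In an equivariant Darboux ball centered at $p$, the action is
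$$R_t=\mathrm{diag}(e^{2\pi it},e^{-2\pi it},1,\dots,1)\in SU(n).$$
Since $SU(n)$ is simply connected, there is a smooth family $R_{r,t}\in SU(n)$, with $r,t\in[0,1]$, such that $R_{1,t}=R_t$ and $R_{0,t}=R_{r,0}=R_{r,1}=Id$. For fixed $t$, the path $r\mapsto R_{r,t}$ is generated by quadratic forms $P_{r,t}$, which vanish when $t=0$ or $t=1$. Multiply these forms by a cut-off function that is supported in the chart and equal to $1$ near a smaller concentric ball $B$. Let $r\mapsto g_{r,t}$ be the resulting Hamiltonian isotopy of $Q$. Then $g_{0,t}=g_{r,0}=g_{r,1}=Id$. Moreover $g_{r,t}=R_{r,t}$ on $B$, because unitary maps preserve $B$.

For each $r$, the path $t\mapsto g_{r,t}^{-1}\phi^t_L$ is a loop of symplectomorphisms fixing $p$. As $Q$ is simply connected, it is generated by a unique Hamiltonian $H^r$ with $H^r(t,p)=0$. We have $H^0=L$. The flow of $H^1$ is the identity on $B$, so $H^1$ vanishes on $[0,1]\times B$.

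It remains to show that $c(1,H^r)$ does not depend on $r$. All orbits of $H^r$ are 1-periodic, so its capped orbits form a covering space of $Q$. They are critical points of $\mathcal A_{H^r}$, which is therefore constant on each component. Every component contains some $[p,A]$, whose action $-\omega(A)$ is an integer. By (a), the continuous function $r\mapsto c(1,H^r)$ takes integer values, and so it is constant. Thus $H=H^1$ satisfies $c(1,H)=c(1,L)=n\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHS21} L. Buhovsky, V. Humili\`ere and S. Seyfaddini, \emph{The action spectrum and $C^0$ symplectic topology}, Math. Ann. 380 (2021); arXiv:1808.09790.

\bibitem{Ka22} Y. Kawamoto, \emph{On $C^0$-continuity of the spectral norm for symplectically non-aspherical manifolds}, Int. Math. Res. Not. (2022); arXiv:1905.07809.

\bibitem{Mc10a} D. McDuff, \emph{Loops in the Hamiltonian group: a survey}, Contemp. Math. 512, Amer. Math. Soc., 2010; arXiv:0711.4086.

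\bibitem{Mc10b} D. McDuff, \emph{Monodromy in Hamiltonian Floer theory}, Comment. Math. Helv. 85 (2010), 95--133.

\bibitem{MS04} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, Amer. Math. Soc. Colloq. Publ. 52, 2004.

\bibitem{MT06} D. McDuff and S. Tolman, \emph{Topological properties of Hamiltonian circle actions}, Int. Math. Res. Pap. (2006).

\bibitem{Oh05} Y.-G. Oh, \emph{Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds}, in: The breadth of symplectic and Poisson geometry, Progr. Math. 232, Birkh\"auser, 2005, 525--570.

\bibitem{Os03} Y. Ostrover, \emph{A comparison of Hofer's metrics on Hamiltonian diffeomorphisms and Lagrangian submanifolds}, Commun. Contemp. Math. 5 (2003), 803--811.

\bibitem{PSS} S. Piunikhin, D. Salamon and M. Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, in: Contact and symplectic geometry, Cambridge Univ. Press, 1996, 171--200.

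\bibitem{Sc00} M. Schwarz, \emph{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. 193 (2000), 419--461.

\bibitem{Se11} S. Seyfaddini, \emph{$C^0$-limits of Hamiltonian paths and the Oh--Schwarz spectral invariants}, Int. Math. Res. Not. (2013); arXiv:1109.4123.

\bibitem{Se12} S. Seyfaddini, \emph{Descent and $C^0$-rigidity of spectral invariants on monotone symplectic manifolds}, J. Topol. Anal. 4 (2012); arXiv:1207.2228.

\bibitem{Us10} M. Usher, \emph{The sharp energy-capacity inequality}, Commun. Contemp. Math. 12 (2010), 457--473.

\bibitem{Vi92} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992), 685--710.

\bibitem{Yo69} J. A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. 22 (1969), 509--512.

\end{thebibliography}

\end{document}
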